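\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Explicit Ramsey complete sequences of optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B13, 05D10; Secondary 11P05, 11Y16}
\keywords{Ramsey complete sequence, subset sum, explicit construction, Hilbert cube, polynomial sequence}

\begin{document}

\begin{abstract}
A set of positive integers is $r$-Ramsey complete if, however it is colored with $r$ colors, every large integer is a sum of distinct elements of one color. Answering questions of Burr and Erd\H os, Conlon, Fox, and Pham proved by a random construction that the sparsest such sets have about $r(\log n)^2$ elements up to $n$. For every fixed $r$, we give an explicit example with the optimal order of growth in $n$. It has $O(r^2(\log n)^2)$ elements up to $n$, and these can be listed in time polynomial in $\log n$. Given a coloring, a monochromatic representation of $n$ can be found in time polynomial in $\log n$ as well. We also construct such sets inside the $k$-th powers, and inside every complete sequence of values of an integer-valued polynomial.
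\end{abstract}

\maketitle

\section{Introduction}
For a set $A$ of positive integers, write
$$
\Sigma(A)=\bigg\{\sum_{a\in A'}a:\ A'\subseteq A \text{ finite}\bigg\}.
$$
The set $A$ is \emph{complete} if $\Sigma(A)$ contains all sufficiently large integers. It is \emph{$r$-Ramsey complete} if, for every partition $A=A_1\cup\cdots\cup A_r$, the union $\Sigma(A_1)\cup\cdots\cup\Sigma(A_r)$ contains all sufficiently large integers. If this union always contains every positive integer, then $A$ is \emph{entirely $r$-Ramsey complete}.

Complete sequences are a classical subject; see Sprague \cite{S48}, Birch \cite{B59}, Graham \cite{G64}, and Szemer\'edi--Vu \cite{SV06}. The Ramsey version is due to Burr and Erd\H os \cite{BE85}. They constructed a $2$-Ramsey complete set with $O((\log n)^3)$ elements up to $n$, and they showed that $o((\log n)^2)$ elements never suffice. Erd\H os \cite{E95} offered prizes for narrowing this gap and for progress on three or more colors. Conlon, Fox, and Pham \cite{CFP} solved both problems. They showed that for every $r\geq 2$ there is an $r$-Ramsey complete set $A$ with
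\begin{equation}\label{eq:CFP}
|A\cap[n]|\leq Cr(\log n)^2
\end{equation}
for all large $n$, and that no such set exists if $C$ is replaced by a small absolute constant.

The sets in \eqref{eq:CFP} are chosen at random, and Conlon, Fox, and Pham raised the problem of finding explicit ones. We call a set $A$ \emph{explicit} if a deterministic algorithm lists $A\cap[n]$ in time polynomial in $\log n$. This is the analogue, for very sparse sets, of the standard used by Jain, Pham, Sawhney, and Zakharov \cite{JPSZ} for thin additive bases. With this convention the problem reads as follows.

\begin{question}\label{question:main}
Let $r\geq 2$. Is there an explicit $r$-Ramsey complete set with $O_r((\log n)^2)$ elements up to $n$?
\end{question}

To our knowledge, Question~\ref{question:main} was open even for $r=2$. We answer it affirmatively for every $r$ (Theorem~\ref{thm:integers}), and we show that the set can be chosen to consist of $k$-th powers (Theorem~\ref{thm:poly}). Our sets also come with a fast algorithm that finds the monochromatic representations. The order of growth in $n$ is best possible. The dependence on $r$ is not: we obtain $r^2$ where \eqref{eq:CFP} has $r$.

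As in \cite{CFP}, the task is to produce one \emph{block} for each dyadic scale $X$. A block is a set of $O_r(\log X)$ integers of size about $X$ such that the subset sums of any $1/r$ fraction of it cover a long interval. We build blocks in two steps, which we now describe.

\subsection{The first step}
We begin by constructing blocks of optimal size with an algorithm that is deterministic but slow. All logarithms in this paper are to base $2$, and $[x,y]\subseteq\Sigma(A)$ means that every integer between $x$ and $y$ lies in $\Sigma(A)$.

\begin{thm}\label{thm:small}
Let $r\geq 1$, let $T$ be an integer that is sufficiently large in terms of $r$, and put $\ell=\lceil\log T\rceil$. In time $T^{O(\log 2r)}$ one can compute a set $U$ of $300r\ell$ integers in $[T,2T]$ such that
$$
[20\ell T,\,290\ell T]\subseteq\Sigma(U')
$$
for every $U'\subseteq U$ with $|U'|\geq 300\ell$.
\end{thm}

\begin{rem}\label{rem:small}
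Up to the values of the constants, the existence of $U$ is \cite[Lemma 2.8]{CFP}. We give a Fourier-analytic proof, in which the elements of $U$ can be selected one at a time. Taking $T$ to run over the powers of $2$, we obtain a set satisfying \eqref{eq:CFP} whose elements up to $n$ can be listed in time $n^{O(\log r)}$. This is exponentially slower than Question~\ref{question:main} allows, so we shall only use Theorem~\ref{thm:small} when $T$ is a fixed power of $\log X$.
\end{rem}

\subsection{The second step}
To pass from the scale $T$ to the scale $X$, we take the union of several dilates $q_iU$. If a color class contains enough of $q_iU$, then its subset sums contain $xq_i$ for all $x$ in an interval of length about $\ell T$. We therefore need integers $q_i$ such that any sizeable collection of them represents all integers in a long range with coefficients smaller than $T$. The next theorem shows that it is enough to take $q_i$ close to $Y/p_i$, where $Y$ is fixed and the $p_i$ are small primes.

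\begin{thm}\label{thm:coefficients}
Let $Y,E,m\geq 2$ be integers with $m\leq E$. Let $p_1,\ldots,p_m\leq E$ be distinct primes, and let $q_1,\ldots,q_m>E$ be integers. Suppose that
\begin{enumerate}[(1)]
\item $p_1p_2\cdots p_m\geq Y$;
\item $|p_iq_i-Y|\leq E$ for all $i$;
\item $\gcd(q_1,q_2)=1$.
\end{enumerate}
Then every integer $n$ with $|n|\leq EY$ has a representation $n=\sum_{i=1}^m x_iq_i$ with $x_i\in\Z$ and $\sum_i|x_i|\leq 61E^5$. Such a representation can be found in time polynomial in $E$.
\end{thm}

The point is that the bound on the coefficients does not involve $Y$, which may be exponentially larger than a power of $E$. Together, the two theorems give explicit blocks.

\begin{thm}\label{thm:block}
Let $r\geq 1$. For every integer $X$ that is sufficiently large in terms of $r$, there is a set $B=B_r(X)$ of integers in $[X,6X]$ with the following properties.
\begin{enumerate}[(a)]
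\item The size of $B$ is a multiple of $r$, and $|B|=(31200+o(1))r^2\log X$ as $X\to\infty$.
\item If $B'\subseteq B$ and $|B'|\geq|B|/r$, then
\begin{equation}\label{eq:block}
[2000X\log X,\,7000X\log X]\subseteq\Sigma(B').
\end{equation}
\item The set $B$ can be computed in time $(\log X)^{O(\log 2r)}$. Given $B'$ as in (b) and an integer $n$ in the interval \eqref{eq:block}, a subset of $B'$ with sum $n$ can be found within the same time bound.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:block}
We comment on the origin of the construction and on its limitation.
\begin{enumerate}[(1)]
\item Combining a small object found by search with a large algebraic one is the principle behind Forney's concatenated codes \cite{F66}. Dividing a small set of integers by many small primes is an idea of Ajtai, Iwaniec, Koml\'os, Pintz, and Szemer\'edi \cite{AIKPS}, who used it to construct sparse sets of residues with small Fourier coefficients.
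\item Any set satisfying (b) has at least $r\log X$ elements, since $|\Sigma(B')|\leq 2^{|B'|}$. Thus (a) is sharp up to a factor $O(r)$. We pay one factor of $r$ because $B'$ may be spread thinly over all the dilates, and another because it may be concentrated on a few of them. Concatenated erasure codes suffer a similar quadratic loss \cite{G03}. We do not know how to avoid it.
\end{enumerate}
\end{rem}

\subsection{Applications of the construction}
Question~\ref{question:main} is answered by taking the union of the blocks $B_r(2^j)$. For polynomial sequences, we replace each element of a block by a bounded grid of polynomial values, and recover that element as a finite difference over a monochromatic Hilbert cube. Theorem~\ref{thm:block} also has an immediate consequence for cyclic groups.

\medskip

\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$ and $qU=\{qu:u\in U\}$. The distance from a real number $x$ to the nearest integer is $\|x\|$, and $|\mathbf x|_1=\sum_i|x_i|$ for a vector $\mathbf x$. Constants implied by $O$ and $\ll$ are absolute unless a subscript says otherwise. All algorithms are deterministic. The number of colors, and the polynomial in Theorem~\ref{thm:poly}, are regarded as fixed, and running times are stated for large inputs.

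\textbf{Organization of the paper.} The applications are stated in Section~\ref{sec:app}. Section~\ref{sec:small} contains the proof of Theorem~\ref{thm:small}, and Section~\ref{sec:lift} contains the proofs of Theorems~\ref{thm:coefficients} and~\ref{thm:block}. We answer Question~\ref{question:main} in Section~\ref{sec:integers} and treat polynomial sequences in Section~\ref{sec:poly}.

\section{Applications to Ramsey complete sequences}\label{sec:app}

\subsection{Ramsey complete sets of integers}
Our main application is the following. For $r=2$, it replaces the bound $O((\log n)^3)$ in the construction of Burr and Erd\H os \cite{BE85} by one that matches their lower bound.

\begin{thm}\label{thm:integers}
For every $r\geq 2$ there is an explicit, entirely $r$-Ramsey complete set $A$ such that
$$
|A\cap[n]|\ll r^2(\log n)^2
$$
for all $n$ that are sufficiently large in terms of $r$. Moreover, given $n$ and an $r$-coloring of $A\cap[n]$, one can find a monochromatic subset of $A$ with sum $n$ in time $(\log n)^{O(\log r)}$.
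\end{thm}

For a randomly chosen block, finding the representation amounts to solving a subset sum instance with about $\log n$ random numbers of about $\log n$ bits each. No algorithm running in time polynomial in $\log n$ is known for such instances. The last assertion of the theorem relies on the product structure of our blocks.

\subsection{Ramsey complete sets of polynomial values}
Let $f$ be a nonconstant integer-valued polynomial with positive leading coefficient. By Graham's theorem \cite{G64}, its positive values form a complete set exactly when no prime divides all of them. Burr and Erd\H os \cite{BE85} asked which polynomial sequences are Ramsey complete. Conlon, Fox, and Pham \cite{CFP} proved that all complete ones are. They also showed, again by a random choice, that each of these contains an $r$-Ramsey complete subset with $O_{k}(r(\log n)^2)$ elements up to $n$, where $k$ is the degree. We obtain explicit subsets with the same order of growth in $n$.

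\begin{thm}\label{thm:poly}
Let $r\geq 2$, and let $f$ be an integer-valued polynomial of degree $k\geq 1$ with positive leading coefficient. Assume that no prime divides all values of $f$. Then there is an explicit $r$-Ramsey complete set $A\subseteq\{f(m):m\in\N\}$ such that
$$
|A\cap[n]|\ll_{k,r}(\log n)^2
$$
for all sufficiently large $n$. Moreover, given a sufficiently large $n$ and an $r$-coloring of $A\cap[n]$, one can find a monochromatic subset of $A$ with sum $n$ in time $(\log n)^{O_{k,r}(1)}$.
\end{thm}

The hypothesis on $f$ is necessary, and the exponent $2$ cannot be lowered, by the lower bound of Burr and Erd\H os. We have made no attempt to control the dependence on $k$ and $r$, which comes from Gallai's theorem. Taking $f(m)=m^k$ and inspecting only the colors of $A\cap[n]$, we get the following.

\begin{cor}
Fix $k$ and $r$, and let the $k$-th powers be colored with $r$ colors. Then a representation of any large $n$ as a sum of distinct $k$-th powers of one color can be found in time polynomial in $\log n$, after looking at the colors of $O_{k,r}((\log n)^2)$ powers chosen in advance.
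\end{cor}

\subsection{Another application: cyclic groups}
The same blocks give small sets of residues whose subset sums cover the whole group even after most of the elements have been deleted.

\begin{cor}
Let $r\geq 1$ and let $N$ be sufficiently large in terms of $r$. In time $(\log N)^{O(\log 2r)}$ one can compute a set $B\subseteq\Z/N\Z$ with $|B|\ll r^2\log N$ such that the subset sums of any $|B|/r$ elements of $B$ cover $\Z/N\Z$.
\end{cor}

\begin{proof}
Put $X=\lfloor N/7\rfloor$. The elements of $B_r(X)$ lie in $[1,N-1]$, so they are distinct modulo $N$. The interval in \eqref{eq:block} contains more than $N$ integers.
\end{proof}

\section{The first step: collisions and Fourier decay}\label{sec:small}

This section is devoted to Theorem~\ref{thm:small}. The proof runs as follows.
\begin{enumerate}
\item We choose $U$ greedily so that random subset sums of any $4\ell$ elements rarely collide, and so that fewer than $\ell$ of the numbers $u\theta$ are close to an integer unless $\theta$ is very small.
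\item We deduce by Fourier inversion that the subset sums of any $10\ell$ elements contain an interval of length $2T$.
\item We use the remaining elements to lengthen this interval.
\end{enumerate}
The last step uses the following well-known observation; see, for example, Graham \cite{G64}.

\begin{lem}\label{lem:extend}
Let $V$ and $V'$ be disjoint finite sets of positive integers, and let $a\leq b$ be integers with $[a,b]\subseteq\Sigma(V)$. If every element of $V'$ is at most $b-a$, then
$$
\bigg[a,\ b+\sum_{v\in V'}v\bigg]\subseteq\Sigma(V\cup V').
$$
\end{lem}

\begin{proof}
Given $n$ in this interval, subtract elements of $V'$ from $n$, one at a time, for as long as the result exceeds $b$. The final result lies in $[a,b]$.
\end{proof}

\subsection{Parameters}
Put
$$
K=300r,\qquad \gamma=\frac1{20K},\qquad w=\frac4\gamma,\qquad W=w!,\qquad \eta=\frac{\gamma}{1000wW},
$$
and fix a rational $\delta\in(0,1)$ with $\cos(\pi\eta)\leq 2^{-2\delta}$. These numbers depend only on $r$, and $T$ is assumed to be large in terms of all of them. The elements of $U$ will be taken from
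$$
\Omega=\{u\in\Z:\ T\leq u\leq 2T,\ u\equiv 1 \pmod W\}.
$$
The next lemma is a form of a standard estimate of Vinogradov.

\begin{lem}\label{lem:vinogradov}
If $\|\theta\|\geq 1/(10T)$, then at most $\gamma|\Omega|$ elements $u\in\Omega$ satisfy $\|u\theta\|\leq 2\eta$.
\end{lem}

\begin{proof}
Let $F$ be the set of these elements, and suppose that $|F|>\gamma|\Omega|=4|\Omega|/w$. Then two elements of $F$ lie among $w$ consecutive terms of $\Omega$. Their difference is $q=Wq'$ with $1\leq q'<w$, and $\|q\theta\|\leq 4\eta$. Write $\theta=a/q+\beta$, where $a\in\Z$ and $\tau=|q\beta|\leq 4\eta$.

We claim that
\begin{equation}\label{eq:beta}
|\beta|\leq\frac{64\eta}{\gamma T}.
\end{equation}
We may assume that $\tau>0$. The set $\Omega$ splits into $q'$ progressions with difference $q$. In one of them, which has $J\geq T/(2q)$ terms, more than $\gamma J$ terms belong to $F$. As $u$ runs through this progression, the numbers $u\theta$ are congruent modulo $1$ to $J$ real numbers with constant spacing $\tau$. These real numbers meet at most $J\tau+2$ of the intervals $[j-2\eta,j+2\eta]$ with $j\in\Z$, and each such interval contains at most $4\eta/\tau+1\leq 8\eta/\tau$ of them. Hence
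$$
\gamma J<8\eta J+\frac{16\eta}{\tau}.
$$
Since $8\eta\leq\gamma/2$, we get $\tau\leq 32\eta/(\gamma J)$, and \eqref{eq:beta} follows.

Now take any $u\in F$. By \eqref{eq:beta},
$$
\|ua/q\|\leq 2\eta+\frac{128\eta}{\gamma}<\frac1{wW}<\frac1q,
$$
so $q\mid ua$. Every prime factor of $q$ divides $W$, and therefore $\gcd(u,q)=1$. Thus $q\mid a$, and $\|\theta\|\leq|\beta|<1/(10T)$, a contradiction.
\end{proof}

\subsection{The greedy choice}
For a finite set $V$ of integers, let $S_V$ and $S_V'$ be the sums of two independent, uniformly random subsets of $V$. Define
$$
\kappa_V(u)=\Pr(S_V-S_V'=u),\qquad \rho(V)=\kappa_V(0)=\int_{-1/2}^{1/2}\prod_{v\in V}\cos^2(\pi v\theta)\,d\theta.
$$
The integral shows that $\rho(V)$ does not increase when $V$ is enlarged. For $u\notin V$, conditioning on which of the two random subsets contain $u$ gives
\begin{equation}\label{eq:rho}
\rho(V\cup\{u\})=\tfrac12\rho(V)+\tfrac12\kappa_V(u).
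\end{equation}
Call an integer $u$ \emph{bad for $V$} if $\rho(V)>T^{\delta-1}$ and $\kappa_V(u)>\rho(V)/2$. Since $\sum_u\kappa_V(u)=1$, at most $2T^{1-\delta}$ integers are bad for any given $V$.

\begin{prop}\label{prop:greedy}
In time $T^{O(\log 2r)}$ one can compute a set $U\subseteq\Omega$ of size $K\ell$ such that
\begin{enumerate}[(1)]
\item $\rho(V)\leq T^{\delta-1}$ for every $V\subseteq U$ of size $4\ell$;
\item if $1/(8T)\leq|\theta|\leq 1/2$, then fewer than $\ell$ elements $u\in U$ satisfy $\|u\theta\|\leq\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the potential function method of Erd\H os and Selfridge \cite{ES73}. Let $\Theta$ be the set of integer multiples of $T^{-2}$ in $[1/(10T),1/2]$, and let $\mathcal I$ be the family of all subsets of $[K\ell]$ of size $4\ell$. Then
$$
|\Theta|\leq T^2\leq 4^\ell,\qquad |\mathcal I|\leq(eK/4)^{4\ell}\leq K^{4\ell}.
$$
Suppose that distinct elements $u_1,\ldots,u_j\in\Omega$ have been chosen. For $\theta\in\Theta$, let $a_j(\theta)$ be the number of $i\leq j$ with $\|u_i\theta\|\leq 2\eta$. For $I\in\mathcal I$, let $b_j(I)$ be the number of $i\in I$ with $i\leq j$ such that $u_i$ is bad for $\{u_{i'}:i'\in I,\ i'<i\}$. Define
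$$
\Phi_j=\sum_{\theta\in\Theta}8^{\,a_j(\theta)-\ell}+\sum_{I\in\mathcal I}K^{5(b_j(I)-\ell)}.
$$
In particular, $\Phi_0\leq 2^{-\ell}+K^{-\ell}\leq 2\cdot 2^{-\ell}$.

Let $j<K\ell$, and let $u_{j+1}$ be a uniformly random element of $\Omega\setminus\{u_1,\ldots,u_j\}$. This set has at least $\frac78|\Omega|\geq T/(3W)$ elements. By Lemma~\ref{lem:vinogradov}, each $a_j(\theta)$ increases with probability at most $8\gamma/7$. So each term of the first sum is multiplied, in expectation, by at most $1+8\gamma$. Each $b_j(I)$ increases with probability at most $6WT^{-\delta}$. So each term of the second sum is multiplied, in expectation, by at most $1+6K^5WT^{-\delta}\leq 1+8\gamma$.

We now take $u_{j+1}$ to be the least element of $\Omega\setminus\{u_1,\ldots,u_j\}$ that minimizes $\Phi_{j+1}$. Then $\Phi_{j+1}\leq(1+8\gamma)\Phi_j$. Since $8\gamma K=2/5$, after $K\ell$ steps we have
$$
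\Phi_{K\ell}\leq 2\big(e^{2/5}/2\big)^{\ell}<1.
$$
Consequently $a_{K\ell}(\theta)<\ell$ for all $\theta\in\Theta$, and $b_{K\ell}(I)<\ell$ for all $I\in\mathcal I$. Put $U=\{u_1,\ldots,u_{K\ell}\}$.

To prove (1), let $V=\{u_i:i\in I\}$ with $I\in\mathcal I$, and suppose that $\rho(V)>T^{\delta-1}$. Build $V$ from the empty set by adding its elements in the order of their indices. Every intermediate set has $\rho>T^{\delta-1}$, and more than $3\ell$ of the added elements are not bad for the current set. By \eqref{eq:rho}, each of these multiplies $\rho$ by at most $3/4$. Thus $\rho(V)\leq(27/64)^\ell<1/T$, a contradiction.

To prove (2), we may assume that $\theta>0$. Rounding $\theta$ down to a multiple of $T^{-2}$ gives an element $\theta'\in\Theta$. If $\|u\theta\|\leq\eta$, then $\|u\theta'\|\leq\eta+2/T\leq 2\eta$, and fewer than $\ell$ elements of $U$ satisfy the latter inequality.

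Finally, the distribution of $S_V$ can be computed exactly in time $T^{O(1)}$ by adding one element of $V$ at a time. As $|\mathcal I|\leq K^{4\ell}=T^{O(\log 2r)}$, the whole procedure takes time $T^{O(\log 2r)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
Let $U$ be the set from Proposition~\ref{prop:greedy}, and let $U'\subseteq U$ have at least $300\ell$ elements. Choose disjoint subsets $V_1,V_2,V_3$ of $U'$ of sizes $4\ell$, $4\ell$, and $2\ell$. Let $V$ be their union, and put $\mu=\frac12\sum_{v\in V}v$. For any integer $x$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\Pr(S_V=x)=\int_{-1/2}^{1/2}\cos\big(2\pi(x-\mu)\theta\big)\prod_{v\in V}\cos(\pi v\theta)\,d\theta.
\end{equation}
We show that this is positive whenever $|x-\mu|\leq T+\frac12$.

Suppose first that $|\theta|\leq 1/(8T)$. Then $|\pi v\theta|\leq\pi/4$ for all $v\in V$, and $|2\pi(x-\mu)\theta|\leq\pi/3$, so the integrand is positive. If moreover $|\theta|\leq 1/(100\ell T)$, then the inequality $\cos y\geq 1-y^2/2$ shows that the product over $V$ is at least $1/2$, and the integrand is at least $1/4$. Thus the range $|\theta|\leq 1/(8T)$ contributes at least $1/(200\ell T)$ to \eqref{eq:fourier}.

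For all other $\theta$, Proposition~\ref{prop:greedy}(2) gives
$$
\prod_{v\in V_3}|\cos(\pi v\theta)|\leq\cos(\pi\eta)^\ell\leq T^{-2\delta}.
$$
By the Cauchy--Schwarz inequality and Proposition~\ref{prop:greedy}(1), the contribution of these $\theta$ has absolute value at most
$$
T^{-2\delta}\sqrt{\rho(V_1)\rho(V_2)}\leq T^{-1-\delta}.
$$
This is smaller than $1/(200\ell T)$ when $T$ is large, so \eqref{eq:fourier} is positive.

Hence $[a,a+2T]\subseteq\Sigma(V)$ for some integer $a$, and necessarily $0\leq a\leq 20\ell T$. The set $U'\setminus V$ has at least $290\ell$ elements, all in $[T,2T]$. By Lemma~\ref{lem:extend}, $\Sigma(U')$ contains $[a,a+290\ell T]$, and the theorem follows. \qed

\section{The second step: small scale to large scale}\label{sec:lift}

\subsection{Proof of Theorem~\ref{thm:coefficients}}
For $\mathbf x\in\Z^m$, write $\varphi(\mathbf x)=\sum_ix_iq_i$, and let $\mathbf e_1,\ldots,\mathbf e_m$ be the standard basis. Since $2q_i\leq p_iq_i\leq Y+E<Y+q_i$, we have $q_i<Y$ for all $i$. We first solve the equation $\varphi(\mathbf x)=n$ approximately.

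\begin{lem}\label{lem:approx}
For every integer $n$ with $|n|\leq EY$ there is $\mathbf x\in\Z^m$ such that
$$
|\mathbf x|_1\leq 3E^2\qquad\text{and}\qquad|\varphi(\mathbf x)-n|\leq 4E^2.
$$
\end{lem}

\begin{proof}
Let $M=p_1\cdots p_m$ and $s=\lfloor nM/Y\rfloor$. For $2\leq i\leq m$, choose $0\leq x_i<p_i$ with $x_iM/p_i\equiv s\pmod{p_i}$. Then $s-\sum_{i\geq 2}x_iM/p_i$ is divisible by each of $p_2,\ldots,p_m$, so it equals $x_1M/p_1$ for some integer $x_1$. In other words,
$$
\sum_{i=1}^m\frac{x_i}{p_i}=\frac sM.
$$
Since $|s|/M\leq E+1$, we have $|x_1|/p_1\leq E+m\leq 2E$. Hence $\sum_i|x_i|/p_i\leq 3E$, and so $|\mathbf x|_1\leq 3E^2$. By conditions (1) and (2),
\[
|\varphi(\mathbf x)-n|\leq\Big|\frac{sY}{M}-n\Big|+\sum_{i=1}^m\frac{|x_i|}{p_i}\,|p_iq_i-Y|\leq 1+3E^2\leq 4E^2.\qedhere
\]
\end{proof}

To remove the error, it is enough to represent the number $1$ exactly.

\begin{lem}\label{lem:one}
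There is $\mathbf v\in\Z^m$ with $\varphi(\mathbf v)=1$ and $|\mathbf v|_1\leq 15E^3$.
\end{lem}

\begin{proof}
If $p_1q_1=p_2q_2$, then condition (3) gives $q_1\mid p_2$, which is impossible since $q_1>E$. So we can choose the sign in $\mathbf z=\pm(p_1\mathbf e_1-p_2\mathbf e_2)$ so that $d=\varphi(\mathbf z)$ is positive. We have $|\mathbf z|_1\leq 2E$, and $d\leq 2E$ by condition (2).

By condition (3), there are integers $0\leq a,b<d$ with $aq_1+bq_2\equiv 1\pmod d$. Write $aq_1+bq_2=1+dn_0$. Then $|n_0|\leq q_1+q_2\leq EY$. Lemma~\ref{lem:approx} provides $\mathbf y$ with $|\mathbf y|_1\leq 3E^2$ and $\varphi(\mathbf y)=n_0+c$, where $|c|\leq 4E^2$. Put
$$
\mathbf v=a\mathbf e_1+b\mathbf e_2-d\,\mathbf y+c\,\mathbf z.
$$
Then $\varphi(\mathbf v)=1+dn_0-d(n_0+c)+cd=1$, and $|\mathbf v|_1\leq 4E+6E^3+8E^3\leq 15E^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
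With $\mathbf x$ and $\mathbf v$ as in the two lemmas, the vector $\mathbf x'=\mathbf x+(n-\varphi(\mathbf x))\mathbf v$ satisfies $\varphi(\mathbf x')=n$ and $|\mathbf x'|_1\leq 3E^2+60E^5\leq 61E^5$. The construction uses only arithmetic operations and the Euclidean algorithm. Since $Y\leq p_1\cdots p_m\leq E^E$, every number involved has $O(E\log E)$ bits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:block}}
To make the $q_i$ pairwise coprime, we use Iwaniec's bound for Jacobsthal's function \cite{I78}.

\begin{lem}[Iwaniec]\label{lem:iwaniec}
There is an absolute constant $C_0$ with the following property. If $\omega\geq 2$ and $N$ is a positive integer with at most $\omega$ distinct prime factors, then every interval of length $C_0(\omega\log\omega)^2$ contains an integer coprime to $N$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Put
$$
L=\lceil(\log X)^2\rceil,\qquad T=L^{26},\qquad \ell=\lceil\log T\rceil,\qquad m=\bigg\lceil\frac{\log X}{\log L}\bigg\rceil,\qquad Y=\bigg\lceil\frac{2LX}{T}\bigg\rceil.
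$$
Note that
\begin{equation}\label{eq:ml}
m\ell=(26+o(1))\log X.
\end{equation}
For large $X$ we have $2rm\leq\log X\leq\sqrt L$. Hence the first $2rm$ primes exceeding $L$, say $p_1,\ldots,p_{2rm}$, are all at most $2L$.

For $i=1,\ldots,2rm$ in turn, let $q_i$ be the least integer that is at least $Y/p_i$ and is coprime to $q_1\cdots q_{i-1}$. We check by induction that
\begin{equation}\label{eq:q}
0\leq q_i-Y/p_i\leq L^3\qquad\text{and}\qquad X/T\leq q_i\leq 3X/T.
\end{equation}
If this holds for all smaller indices, then $q_1\cdots q_{i-1}$ has at most $2rm\log X\leq L$ distinct prime factors. Lemma~\ref{lem:iwaniec} gives the first pair of inequalities, and the second pair follows because $L<p_i\leq 2L$.

Let $U$ be the set given by Theorem~\ref{thm:small} with $2r$ in place of $r$, so that $|U|=600r\ell$. Define
$$
B=\bigcup_{i=1}^{2rm}q_iU.
$$
By \eqref{eq:q}, $B\subseteq[X,6X]$. If $uq_i=u'q_j$ with $u,u'\in U$ and $i\neq j$, then $q_i\mid u'$, which is impossible since $q_i>2T$. So the dilates are disjoint, and $|B|=1200r^2m\ell$. Together with \eqref{eq:ml}, this proves (a).

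Now let $B'\subseteq B$ with $|B'|\geq|B|/r$, and put $U_i=\{u\in U:uq_i\in B'\}$. At least $m$ indices $i$ satisfy $|U_i|\geq 300\ell$, since otherwise
$$
|B'|<m\cdot 600r\ell+2rm\cdot 300\ell=|B|/r.
$$
After relabeling, we may assume that $1,\ldots,m$ are such indices. We have $p_1\cdots p_m\geq L^m\geq X\geq Y$, and $|p_iq_i-Y|\leq 2L^4$ by \eqref{eq:q}. Thus Theorem~\ref{thm:coefficients} applies to these $m$ indices with $E=L^5$.

Let $n$ be an integer in the interval \eqref{eq:block}. Put $\sigma=q_1+\cdots+q_m$ and $s=\lfloor n/\sigma\rfloor$. By \eqref{eq:q},
$$
\frac{2000\,T\log X}{3m}\leq\frac n\sigma\leq\frac{7000\,T\log X}{m}.
$$
Since $2000/78>25$ and $7000/26<270$, it follows from \eqref{eq:ml} that $25\ell T\leq s\leq 270\ell T$ for large $X$. Also $0\leq n-s\sigma<\sigma\leq EY$. Theorem~\ref{thm:coefficients} therefore gives integers $x_i$ with $|x_i|\leq 61L^{25}\leq T$ and
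$$
n=\sum_{i=1}^m(s+x_i)q_i.
$$
Each $s+x_i$ lies in $[20\ell T,290\ell T]$, so by Theorem~\ref{thm:small} it is the sum of a subset $V_i$ of $U_i$. Then $\bigcup_{i\leq m}q_iV_i$ is a subset of $B'$ with sum $n$. This proves (b).

It remains to prove (c). The primes $p_i$ are found by trial division, and each $q_i$ is found after $O(L^3)$ greatest common divisor computations. The set $U$ is computed in time $T^{O(\log 2r)}=(\log X)^{O(\log 2r)}$. Given $B'$ and $n$, the integers $x_i$ are found in time $E^{O(1)}$, and each $V_i$ is found by dynamic programming in time $T^{O(1)}$.
\end{proof}

\section{Ramsey complete sets of integers}\label{sec:integers}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Choose $j_0\geq 2$ so that $B_r(2^j)$ is defined and has at most $40000r^2j$ elements for all $j\geq j_0$. Put $n_0=2000j_02^{j_0}$ and
$$
A=[n_0]\cup\bigcup_{j\geq j_0}B_r(2^j).
$$
Only the blocks with $j\leq\log n$ meet $[n]$. Hence $A$ is explicit by Theorem~\ref{thm:block}(c), and
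$$
|A\cap[n]|\leq n_0+\sum_{j\leq\log n}40000r^2j\ll r^2(\log n)^2
$$
when $n$ is large in terms of $r$.

Let $A$ be colored with $r$ colors, and let $n\in\N$. If $n\leq n_0$, then $n$ is itself an element of $A$. The intervals $[2000j2^j,7000j2^j]$ with $j\geq j_0$ cover $[n_0,\infty)$, because $4000(j+1)\leq 7000j$. So if $n>n_0$, then $n$ lies in one of them, and the corresponding block $B_r(2^j)$ is contained in $[n]$. Some color class contains at least a $1/r$ fraction of this block. By Theorem~\ref{thm:block}(b) and (c), that class has a subset with sum $n$, and we can find it in the stated time.
\end{proof}

\section{Ramsey complete sets of polynomial values}\label{sec:poly}

We deduce Theorem~\ref{thm:poly} from Theorem~\ref{thm:block}, applied with a larger number of colors. Let $f$, $k$, and $r$ be as in Theorem~\ref{thm:poly}.

\subsection{Preliminaries}
The polynomial $f$ is an integer combination of $\binom x0,\ldots,\binom xk$. In particular, its leading coefficient is $a/k!$ for some $a\in\N$. The alternating sum of $f$ over the Hilbert cube $m+\{0,d_1\}+\cdots+\{0,d_k\}$ is
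\begin{equation}\label{eq:difference}
\sum_{I\subseteq[k]}(-1)^{k-|I|}f\bigg(m+\sum_{i\in I}d_i\bigg)=a\,d_1d_2\cdots d_k.
\end{equation}
This identity is familiar from the easier Waring problem \cite{W34}. To find monochromatic cubes with nearly prescribed generators, we use Gallai's theorem \cite[Section 2.3]{GRS90}.

\begin{lem}[Gallai]\label{lem:gallai}
For all $S,r\geq 2$ there is $R$ such that every $r$-coloring of $[R]^3$ contains a monochromatic set of the form $\mathbf g+t\{0,1,\ldots,S-1\}^3$ with $1\leq t\leq R$.
\end{lem}

We also need the following standard fact.

\begin{lem}\label{lem:residues}
The subset sums of any $D-1$ integers coprime to $D$ cover all residue classes modulo $D$.
\end{lem}

\begin{proof}
No nonempty proper subset of $\Z/D\Z$ is invariant under adding a generator. So each new integer enlarges the set of subset sums modulo $D$ until it is the whole group.
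\end{proof}

Put $S=4^{k+1}$, and let $R=R(k,r)$ be given by Lemma~\ref{lem:gallai}. Let $G=2a\cdot k!\,R!$ and $W=k!\,G$. For each prime $p$, the function $f(m)\bmod p$ is not identically zero, and it is periodic with period a power of $p$. By the Chinese remainder theorem, there is $m_0$ with $\gcd(f(m_0),G)=1$. Since $k!f\in\Z[x]$, the function $f(m)\bmod G$ has period $W$. Thus we may take $0\leq m_0<W$, and
\begin{equation}\label{eq:coprime}
\gcd(f(m),G)=1\qquad\text{whenever } m\equiv m_0\pmod W.
\end{equation}

\subsection{Blocks of polynomial values}
Let $H$ be a large integer, and let $B=B_{rR}(H)\subseteq[H,6H]$. We attach a grid of $R^3$ integers to each $z\in B$.

Let $h\geq H$ be the least integer such that, for every $z\in B$, the map $\mathbf g\mapsto g_1z+g_2h+g_3$ is injective on $[R]^3$. Since $z>R$, two points with the same second coordinate cannot have the same image. Any other pair of points excludes at most one value of $h$ for each $z$. So $h\leq H+R^6|B|\leq 2H$.

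Next, going through the elements $z\in B$ in increasing order, let $c_z\geq 10RH$ be the least integer such that the numbers
$$
m(z,\mathbf g)=m_0+W(c_z+g_1z+g_2h+g_3),\qquad \mathbf g\in[R]^3,
$$
differ from all the numbers already attached to smaller elements of $B$. At most $R^6|B|$ values are excluded, so $c_z\leq 10RH+R^6|B|\leq 11RH$. The integers $m(z,\mathbf g)$ are now distinct, and they lie in $[M,3M]$, where $M=10RWH$. Define
$$
A(H)=\{f(m(z,\mathbf g)):z\in B,\ \mathbf g\in[R]^3\},
$$
and put
$$
Q=f(M),\qquad \nu=\frac{|B|}{rR},\qquad y(H)=2k\,8^k\nu Q.
$$
For large $H$, the polynomial $f$ is strictly increasing on $[M,3M]$ and $f(3M)\leq 4^kQ$. Therefore $A(H)$ consists of $R^3|B|$ distinct integers in $[Q,4^kQ]$. It can be computed in time $(\log H)^{O_{k,r}(1)}$.

\begin{prop}\label{prop:polyblock}
If $H$ is sufficiently large, then every $r$-coloring of $A(H)$ has a color class whose subset sums contain $[y(H),2^{k+1}y(H)]$. Given the coloring, a monochromatic representation of any integer in this interval can be found in time $(\log H)^{O_{k,r}(1)}$.
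\end{prop}

\begin{proof}
For each $z\in B$, color $\mathbf g\in[R]^3$ by the color of $f(m(z,\mathbf g))$. Lemma~\ref{lem:gallai} gives a monochromatic set $\mathbf g_z+t_z\{0,\ldots,S-1\}^3$. There are at most $rR$ possibilities for the color of this set and the value of $t_z$. So there is a set $B'\subseteq B$ of size $\nu$ on which both are constant, say $t_z=t$. The numbers
$$
F(z,\mathbf x)=f\big(m(z,\mathbf g_z+t\mathbf x)\big),\qquad z\in B',\ \mathbf x\in\{0,\ldots,S-1\}^3,
$$
form a monochromatic subset $A'$ of $A(H)$ of size $S^3\nu$.

\smallskip

\textbf{Step 1: a long progression.} For $0\leq j\leq k-1$, let $C_j\subseteq\Z^3$ be the Hilbert cube with base point $(2j,0,0)$ and the $k$ generators
$$
(1,0,0),\qquad (0,2^i,0)\quad(0\leq i\leq j-1),\qquad (0,0,2^i)\quad(j\leq i\leq k-2).
$$
Each $C_j$ has $2^k$ distinct points. The cubes are pairwise disjoint, and they lie in $\{0,\ldots,S-1\}^3$. By \eqref{eq:difference}, the set $\{F(z,\mathbf x):\mathbf x\in C_j\}$ splits into two halves whose sums differ by $Dzh^j$, where
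$$
D=a(tW)^k\,2^{(k-1)(k-2)/2}.
$$
Note that $D$ is bounded independently of $H$, and that all its prime factors divide $G$.

Let $A_1\subseteq A'$ be the union of these sets over all $z\in B'$ and all $j$, so that $|A_1|=k2^k\nu$. Choosing one of the two halves for each pair $(z,j)$, we see that $\Sigma(A_1)$ contains a translate of
$$
D\big(\Sigma(B')+h\Sigma(B')+\cdots+h^{k-1}\Sigma(B')\big).
$$
Put $\Lambda=\lfloor H\log H\rfloor$. By Theorem~\ref{thm:block}(b), $\Sigma(B')$ contains $\Lambda+1$ consecutive integers. Since $\Lambda\geq h\geq H$, expansion in base $h$ writes every integer in $[0,\Lambda H^{k-1}]$ as $\sum_{j<k}x_jh^j$ with $0\leq x_j\leq\Lambda$. Hence, for some integer $\beta$,
\begin{equation}\label{eq:progression}
\{\beta+Dx:\ x\in\Z,\ 0\leq x\leq\Lambda H^{k-1}\}\subseteq\Sigma(A_1).
\end{equation}
As $\beta\in\Sigma(A_1)$, we have $0\leq\beta\leq|A_1|\cdot 4^kQ=k8^k\nu Q$.

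\smallskip

\textbf{Step 2: an interval.} For large $H$ we have $D\leq\nu$. Choose $A_2\subseteq A'\setminus A_1$ of size $D-1$. Its elements are coprime to $D$ by \eqref{eq:coprime}. By Lemma~\ref{lem:residues}, every residue class modulo $D$ contains a subset sum of $A_2$, and all these sums lie in $[0,D4^kQ]$. Combining this with \eqref{eq:progression}, we get
$$
[\beta+D4^kQ,\ \beta+D\Lambda H^{k-1}]\subseteq\Sigma(A_1\cup A_2).
$$
The left endpoint is at most $y(H)$. Since $Q\ll_{f,r}H^k$ and $\Lambda/H\to\infty$, the interval has length at least $4^kQ$ when $H$ is large.

\smallskip

\textbf{Step 3: lengthening the interval.} The set $A'\setminus(A_1\cup A_2)$ has at least $(S^3-k2^k-1)\nu\geq S^3\nu/2$ elements, all in $[Q,4^kQ]$. By Lemma~\ref{lem:extend},
$$
[y(H),\ S^3\nu Q/2]\subseteq\Sigma(A').
$$
Since $S^3/2=32\cdot 64^k\geq 4k\,16^k$, the right endpoint is at least $2^{k+1}y(H)$.

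\smallskip

To find a representation of a given integer, we first locate the monochromatic grids, each by a bounded search, and then run the three steps backwards. Step 3 is a greedy subtraction, and Step 2 is a bounded search. Step 1 requires one expansion in base $h$ and $k$ applications of Theorem~\ref{thm:block}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
Let $A=\bigcup_{j\geq j_0}A(2^j)$, where $j_0$ is large in terms of $f$ and $r$. By Theorem~\ref{thm:block}(a), the ratio $y(2H)/y(H)$ tends to $2^k$ as $H\to\infty$. So the intervals $[y(2^j),2^{k+1}y(2^j)]$ with $j\geq j_0$ cover all large integers. If $n$ lies in the interval with index $j$, then $A(2^j)\subseteq[n]$. Proposition~\ref{prop:polyblock} now shows that $A$ is $r$-Ramsey complete, and it provides the required algorithm.

Finally, every element of $A(H)$ is at least $f(M)\geq H$. Thus only the sets $A(2^j)$ with $j\leq\log n$ meet $[n]$. Each of them has $O_{k,r}(j)$ elements and can be computed in time $j^{O_{k,r}(1)}$. Therefore $A$ is explicit, and $|A\cap[n]|\ll_{k,r}(\log n)^2$. \qed

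\begin{thebibliography}{99}

\bibitem{AIKPS}
M.~Ajtai, H.~Iwaniec, J.~Koml\'os, J.~Pintz, and E.~Szemer\'edi.
Construction of a thin set with small Fourier coefficients.
\emph{Bull. London Math. Soc.}, 22:583--590, 1990.

\bibitem{B59}
B.~J. Birch.
Note on a problem of Erd\H os.
\emph{Proc. Cambridge Philos. Soc.}, 55:370--373, 1959.

\bibitem{BE85}
S.~A. Burr and P.~Erd\H os.
A Ramsey-type property in additive number theory.
\emph{Glasgow Math. J.}, 27:5--10, 1985.

\bibitem{CFP}
D.~Conlon, J.~Fox, and H.~T. Pham.
Subset sums, completeness and colorings.
arXiv:2104.14766, 2021.

\bibitem{E95}
P.~Erd\H os.
Some of my favourite problems in number theory, combinatorics, and geometry.
\emph{Resenhas}, 2:165--186, 1995.

\bibitem{ES73}
P.~Erd\H os and J.~L. Selfridge.
On a combinatorial game.
\emph{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{F66}
G.~D. Forney.
\emph{Concatenated codes}.
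MIT Press, 1966.

\bibitem{G64}
R.~L. Graham.
Complete sequences of polynomial values.
\emph{Duke Math. J.}, 31:275--285, 1964.

\bibitem{GRS90}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer.
\emph{Ramsey theory}.
Wiley, second edition, 1990.

\bibitem{G03}
V.~Guruswami.
List decoding from erasures: bounds and code constructions.
\emph{IEEE Trans. Inform. Theory}, 49:2826--2833, 2003.

\bibitem{I78}
H.~Iwaniec.
On the problem of Jacobsthal.
\emph{Demonstratio Math.}, 11:225--231, 1978.

\bibitem{JPSZ}
V.~Jain, H.~T. Pham, M.~Sawhney, and D.~Zakharov.
An explicit economical additive basis.
arXiv:2405.08650, 2024.

\bibitem{S48}
R.~Sprague.
\"Uber Zerlegungen in $n$-te Potenzen mit lauter verschiedenen Grundzahlen.
\emph{Math. Z.}, 51:466--468, 1948.

\bibitem{SV06}
E.~Szemer\'edi and V.~H. Vu.
Finite and infinite arithmetic progressions in sumsets.
\emph{Ann. of Math. (2)}, 163:1--35, 2006.

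\bibitem{W34}
E.~M. Wright.
An easier Waring's problem.
\emph{J. London Math. Soc.}, 9:267--272, 1934.

\end{thebibliography}

\end{document}
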